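\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pb}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Character degrees of easy unipotent groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a unipotent group over $\Fq$ in which every geometric point lies in the identity component of its centralizer. Boyarchenko proved Drinfeld's conjecture that the irreducible character degrees of $G(\Fq)$ are powers of $q$. We give a short proof based on Lang's theorem, cyclic \'etale coverings and finite group theory, with no $\ell$-adic sheaves. We also give a short proof of Boyarchenko's second main theorem, which describes the $\bL$-packets of an arbitrary connected unipotent group.
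\end{abstract}

\section{Introduction}

A question of Higman \cite{Hi} asks whether the irreducible characters of the unitriangular groups over $\Fq$ have degrees that are powers of $q$. Isaacs \cite{Is} showed that they do, and that the same holds for all algebra groups. For connected unipotent groups in general the statement is false: Lusztig \cite{Lu} found characters of degree $q/2$ for a maximal unipotent subgroup of $Sp_4$ in characteristic $2$.

Drinfeld conjectured that it becomes true for \emph{easy} groups, those in which each element belongs to the identity component of its centralizer. Boyarchenko proved this in \cite{Bo}, together with a description of $\bL$-packets. His argument uses induction functors between equivariant derived categories, Serre duality for noncommutative groups, Picard stacks, a vanishing theorem of Breen, and Deshpande's theorem \cite{De1} that certain categories of perverse sheaves are modular. The refinement in \cite{Bo2} rests on the theory of character sheaves. The proofs below use none of these tools, and no result of \cite{Bo}.

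We do keep two ideas from \cite{Bo}. One is to enlarge a connected subgroup carrying a geometric character while preserving a Mackey-type condition. The other is that easiness should enter through the triviality of a twist. We use the Asai twist of class functions, which Deshpande \cite{De2} related to the twist of sheaves. Lipman \cite{Li} showed that its triviality over all finite extensions of $\Fq$ characterizes easy groups.

The simplification comes from five arguments. Geometric characters are extended by a computation with the Lang map. A trace identity shows that certain normalizers are connected. Applying that result to $G\times G$ removes the remaining degeneracy. A parity statement is read off from finite sections of a banded matrix. Finally, an integrality argument replaces the theory of modular categories in the study of $\bL$-packets.

Two of these arguments adapt known devices. Passing to $G\times G$ imitates the fact that the diagonal is Lagrangian in the sum of a symplectic space and its opposite. The parity argument imitates the mod $2$ index of a chain of Majorana fermions, which we know from Kitaev \cite[Appendix C]{Ki}; see also \cite{HHG}.

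\section{Main definitions and results}

\subsection{Conventions}\label{ss:conv}
Let $k$ be an algebraic closure of $\Fq$, of characteristic $p$. Throughout, $G$ is a connected unipotent group over $\Fq$, identified with $G(k)$. Its Frobenius endomorphism is $F$, so $G^F=G(\Fq)$. Subgroups of $G$ are closed and reduced, and $H^\circ$ is the identity component of $H$. We put $[x,y]=xyx^{-1}y^{-1}$ and ${}^yH=yHy^{-1}$. Representations are complex.

We use the following textbook facts about unipotent groups \cite{Sp}.
\begin{itemize}
\item If $H$ is connected and $F$-stable, then $L(x)=x^{-1}F(x)$ is a Galois \'etale covering $H\to H$ with fibers $H^Fx$ (Lang's theorem). Also $|H^F|=q^{\dim H}$.
\item Unipotent groups are nilpotent. The commutator of a subgroup with a connected subgroup is closed and connected.
\item If $H$ is a connected normal subgroup of $B$, then $B\to B/H$ has a section as a morphism of varieties.
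\item Over a perfect field, a connected commutative unipotent group killed by $p$ is isomorphic to some $\Ga^d$.
\end{itemize}

\subsection{Easy groups}
A unipotent group is \emph{easy} if $g\in Z(g)^\circ$ for each geometric point $g$, where $Z(g)$ is the centralizer. Such a group is automatically connected.

\begin{thm}[Main Theorem 1]\label{t:one}
Suppose $G$ is easy. Then every irreducible character degree of $G^F$ is a power of $q$.
\end{thm}

We also recover Drinfeld's strengthening \cite[Theorem 2.6]{Bo}.

\begin{thm}\label{t:mono}
Suppose $G$ is easy. Each irreducible representation of $G^F$ has the form $\Ind_{P^F}^{G^F}\lambda$, where $P$ is a connected $F$-stable subgroup and $\lambda$ is a linear character of $P^F$.
\end{thm}

\subsection{Mackey pairs and admissible pairs}
Let $\mu$ be the discrete group of complex roots of unity. For a smooth $k$-variety $X$, put $T(X)=H^1_{\text{\'et}}(X,\mu)$, written multiplicatively. If $X$ is connected, this is the group of finite order characters of $\pi_1(X)$. We write $\xi\pb f$ for the pullback of a class $\xi$ along a morphism $f$, and usually name $f$ by a formula. A class $\xi$ is \emph{$F$-stable} if $F^*\xi=\xi$.

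A \emph{geometric character} of a connected group $H$ is a class $\chi\in T(H)$ such that $\chi\pb{xy}=\chi\pb x\chi\pb y$ on $H\times H$. Then $f\mapsto\chi\pb f$ is a homomorphism from the group of morphisms $X\to H$ to $T(X)$, so one computes with $\chi$ as with an ordinary character. If $H$ and $\chi$ are $F$-stable, $\chi$ has a trace function $\chi_F$, which is a linear character of $H^F$ (\S\ref{ss:cover}).

\begin{defin}
Let $H\subset G$ be connected and let $\chi$ be a geometric character of $H$. We call $(H,\chi)$ a \emph{Mackey pair} if there is a subgroup $K\supset H$ normalizing $H$ such that
\begin{itemize}
\item[(M1)] $\chi\pb{ghg^{-1}}=\chi\pb h$ on $K\times H$;
\item[(M2)] for each $y\in G\setminus K$, the characters $\chi$ and ${}^y\chi$ differ on $(H\cap{}^yH)^\circ$.
\end{itemize}
The pair is \emph{admissible} if moreover $K^\circ/H$ is commutative and $H$ has finite index in
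\[
N=\{z\in K^\circ:\ \chi\pb{[z,\cdot\,]}=1\text{ on }K^\circ\}.
\]
\end{defin}

The group $K$ consists of all elements fixing the pair. We call it the \emph{normalizer} of the pair; it is $F$-stable when the pair is. Admissibility is Drinfeld's notion \cite[\S7.3]{Bo}, with the word ``isogeny'' spelled out as finiteness of a kernel.

\subsection{$\bL$-packets}
This subsection and \S\S\ref{ss:key}--\ref{ss:keyb} are not needed for Theorems \ref{t:one} and \ref{t:mono}.

Fix $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\bC$. A \emph{weak idempotent} is a conjugation-equivariant $\ell$-adic complex $e$ on $G$, defined over $\Fq$, with $e*e\cong e$. Here $*$ is convolution with compact supports. The trace function $f_e$ is a central idempotent of $\bC[G^F]$. Two irreducible representations lie in the same \emph{$\bL$-packet} if each $f_e$ acts on both by the same scalar.

A multiplicative local system on a connected $F$-stable $H\subset G$ has finite order, since $H$ has finite exponent. Those defined over $\Fq$ are therefore the local systems $\cL_\chi$ attached to $F$-stable geometric characters. We normalize $\cL_\chi$ to have trace function $\chi_F$.

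Let $\cC$ be the set of $F$-stable $G$-conjugates of an $F$-stable admissible pair. Write $\Pi(\cC)$ for the set of irreducible constituents of the representations $\Ind_{H^F}^{G^F}\chi_F$ with $(H,\chi)\in\cC$.

\begin{thm}[Main Theorem 2]\label{t:two}
For any connected unipotent $G$, the $\bL$-packets are exactly the sets $\Pi(\cC)$.
\end{thm}

\section{The structure of the proofs}

Let $V$ be an irreducible representation of $G^F$.

\subsection{Step 1}
We choose a Mackey pair $(H,\chi)$ occurring in $V$ with $\dim H$ maximal. Then $K^\circ/H$ is a vector group, and its commutator pairing with $K/H$ has finite kernel in $K/H$ (Section \ref{s:red}).

\subsection{Step 2}
In an easy group, a Mackey pair of finite index in its normalizer equals its normalizer (Section \ref{s:asai}). This is the only place where easiness is used.

\subsection{Step 3}
The pair of Step 1 gives a Mackey pair in $G\times G$ to which Step 2 applies. It follows that $K$ is connected, the pairing is nondegenerate, and $(\dim V)^2=q^{2\dim G-\dim K-\dim H}$ (\S\ref{ss:one}).

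\subsection{Step 4}
Nondegeneracy forces $\dim K/H$ to be even (Appendix A), which gives Theorem \ref{t:one}. Theorem \ref{t:two} needs only Step 1, proper base change and the trace formula.

\section{Geometric characters}

\subsection{Coverings and trace functions}\label{ss:cover}
Let $X$ be connected. A class $\xi\in T(X)$ with image $C\subset\mu$ defines a connected Galois covering $\widetilde X\to X$ with group $C$. A morphism $f$ from a connected variety to $X$ lifts to $\widetilde X$ if and only if $\xi\pb f=1$. A lift is determined by its value at one point.

Suppose $X$ is defined over $\Fq$ with a base point in $X^F$, and $\xi$ is $F$-stable. Then $F$ has a unique $C$-equivariant lift fixing the fiber over the base point. For $x\in X^F$ define $\xi_F(x)\in C$ by $F(\tilde x)=\xi_F(x)\tilde x$, where $\tilde x$ lies over $x$. This construction is multiplicative in $\xi$ and commutes with pullback along pointed $\Fq$-morphisms. Clearly $\xi_{F^n}(x)=\xi_F(x)^n$ for $x\in X^F$. On a group, the base point is always $1$.

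Let $\chi$ be a geometric character of $H$, and fix a point of $\Ht$ over $1$. Multiplication and inversion lift to $\Ht$. By uniqueness of lifts, they make $\Ht$ a connected central extension of $H$ by $C$ (compare \cite{Ka}). For the same reason, an endomorphism of $H$ preserving $\chi$ lifts uniquely to an endomorphism of $\Ht$, which is the identity on $C$. If $\chi$ is $F$-stable, then $\chi_F$ is a linear character, and
\begin{equation}\label{e:trace}
\chi_F(h)=\tilde h^{-1}F(\tilde h)\qquad(h\in H^F).
\end{equation}

\subsection{The Lang covering}
Let $H$ be connected and $F$-stable. Pushing out the Lang covering along a linear character $\lambda$ of $H^F$ gives an $F$-stable class $[\lambda]\in T(H)$. As the covering is connected, $\lambda\mapsto[\lambda]$ is an isomorphism onto the group of classes $\xi$ with $\xi\pb{L(x)}=1$. It commutes with pullback along homomorphisms defined over $\Fq$.

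\begin{lem}\label{l:lang}
Every $F$-stable geometric character satisfies $\chi=[\chi_F]$. Hence $\chi_F$ determines $\chi$, and $[\lambda]_F=\lambda$ whenever $[\lambda]$ is a geometric character.
\end{lem}

\begin{proof}
The formula $x\mapsto\tilde x^{-1}F(\tilde x)$ defines a lift $H\to\Ht$ of $L$. By \eqref{e:trace}, replacing $x$ by $hx$ with $h\in H^F$ multiplies its value by $\chi_F(h)$. So $\Ht$ is the pushout of the Lang covering along $\chi_F$.
\end{proof}

\subsection{Extension of geometric characters}

\begin{lem}\label{l:ext}
Let $H\subset B$ be connected $F$-stable groups with $[B,B]\subset H$. Let $\chi$ be an $F$-stable geometric character of $H$ with $\chi\pb{[x,y]}=1$ on $B\times B$. Then $\chi_F$ kills $[B^F,B^F]$. If $\lambda$ is any linear character of $B^F$ extending $\chi_F$, then $[\lambda]$ is a geometric character of $B$ extending $\chi$.
\end{lem}

\begin{proof}
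The first claim follows by taking trace functions. Put $\eta=[\lambda]$.

Since $\chi\pb{bhb^{-1}}=\chi\pb{[b,h]}\chi\pb h=\chi\pb h$, the class $\chi\pb h$ is a geometric character of the group $H\rtimes B$ of pairs $(h,b)$. The maps $(h,b)\mapsto hb$ and $(h,b)\mapsto b$ are homomorphisms. So Lemma \ref{l:lang} turns the identity $\lambda(hb)=\chi_F(h)\lambda(b)$ on $H^F\rtimes B^F$ into
\[
\eta\pb{hb}=\chi\pb h\,\eta\pb b\quad\text{on }H\times B.
\]
In particular $\eta$ extends $\chi$. Now $L(x)L(y)=[L(x),y^{-1}]\,L(xy)$, so
\[
\eta\pb{L(x)L(y)}=\chi\pb{[L(x),y^{-1}]}\,\eta\pb{L(xy)}=1 .
\]
Thus $\eta\pb{ab}\eta\pb a^{-1}\eta\pb b^{-1}$ is killed by the Lang map of $B\times B$. It therefore equals $[\nu]$ for a linear character $\nu$ of $B^F\times B^F$. The class is trivial on $B\times1$ and on $1\times B$, so $\nu$ is trivial on both factors. Hence $\nu=1$.
\end{proof}

\subsection{Artin--Schreier classes}\label{ss:AS}
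For a smooth affine variety $X$, let $\cO(X)$ be the ring of functions $f^{1/p^m}$ with $f$ regular and $m\ge0$. Fix an isomorphism $\mathbb F_p\cong\mu_p$. Artin--Schreier theory \cite[III.4]{Mi} gives a natural surjection $f\mapsto\psi\pb f$ from $\cO(X)$ onto the $p$-torsion of $T(X)$, with kernel $\{f^p-f\}$.

Take $X=S\times\mathbb A^d$, with coordinates $t=(t_1,\dots,t_d)$ on $\mathbb A^d$. Replacing terms by their $p^m$-th powers, $m\in\mathbb Z$, we can represent any $p$-torsion class in the \emph{normal form}
\[
f_0+\sum_\nu f_\nu t^\nu,\qquad f_0,f_\nu\in\cO(S),\quad\nu\in\mathbb Z_{\ge0}^d\setminus p\,\mathbb Z_{\ge0}^d .
\]
The class determines each $f_\nu$ with $\nu\neq0$. Indeed, the additive map
\[
f\longmapsto\sum_{m\in\mathbb Z}(\text{coefficient of }t^{p^m\nu}\text{ in }f)^{p^{-m}}
\]
takes the same value at $f$ and $f^p$.

\section{The reduction process}\label{s:red}

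\subsection{The Mackey condition}
For an $F$-stable pair $(H,\chi)$, put
\[
\ep_\chi=|H^F|^{-1}\sum_{h\in H^F}\chi_F(h)^{-1}h\ \in\ \bC[G^F].
\]
Then $\ep_\chi V$ is the subspace of $V$ on which $H^F$ acts by $\chi_F$.

\begin{lem}\label{l:mackey}
Let $(H,\chi)$ be an $F$-stable Mackey pair with normalizer $K$, and let $(H',\chi')={}^x(H,\chi)$ be an $F$-stable conjugate. If $u\in G^F$ and $ux\notin K$, then $\ep_\chi u\ep_{\chi'}=0$. In particular $\ep_\chi\bC[G^F]\ep_\chi=\ep_\chi\bC[K^F]$.
\end{lem}

\begin{proof}
The element $\ep''=u\ep_{\chi'}u^{-1}$ is the idempotent of the pair ${}^{ux}(H,\chi)$. By (M2) and Lemma \ref{l:lang}, the trace functions of $\chi$ and ${}^{ux}\chi$ differ at some $h\in(H\cap{}^{ux}H)^F$. Computing $\ep_\chi h\ep''$ in two ways gives $\ep_\chi\ep''=0$. For the last claim take $x=1$, and note that $K^F$ commutes with $\ep_\chi$.
\end{proof}

\subsection{The commutator pairing}
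Let $(H,\chi)$ be a Mackey pair with normalizer $K$. Call a connected group $B$ with $H\subset B\subset K$ \emph{elementary} if $[K,B]\subset H$ and $B/H$ is killed by $p$. For such $B$ put
\[
B^\perp=\{g\in K:\ \chi\pb{[g,\cdot\,]}=1\text{ on }B\}.
\]

\begin{lem}\label{l:pair}
Let $B$ be elementary, and let $t:B\to\Ga^d$ induce an isomorphism $B/H\cong\Ga^d$. There is a homomorphism $\vp:K\to k^d$, with coordinates in $\cO(K)$, such that
\begin{equation}\label{e:pair}
\chi\pb{[g,b]}=\psi\Big\langle\sum_j\vp_j(g)\,t_j(b)\Big\rangle\quad\text{on }K\times B .
\end{equation}
Consequently $B^\perp=\ker\vp$ is a closed normal subgroup of $K$ of codimension at most $d$. It contains $H$, and $\chi\pb{[g,b]}=1$ on $B^\perp\times B$.
\end{lem}

\begin{proof}
We have $[gg',b]={}^g[g',b]\,[g,b]$ and $[g,bb']=[g,b]\,{}^b[g,b']$. So (M1) shows that $\chi\pb{[g,b]}$ is multiplicative in each variable, and trivial when either variable is restricted to $H$. Let $s$ be a section of $t$. The class is then the pullback of $\beta=\chi\pb{[g,s(t)]}\in T(K\times\Ga^d)$, which is again multiplicative in each variable. Hence $\beta^p=1$.

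Write $\beta$ in normal form. We may drop $f_0$, since $\beta$ is trivial at $t=0$. Multiplicativity in $t$ says that $\sum_\nu f_\nu\cdot((t+u)^\nu-t^\nu-u^\nu)$ represents the trivial class. This expression is in normal form in $(t,u)$, so it is zero. Suppose $t^\nu$ has degree greater than $1$, and choose $i$ with $p\nmid\nu_i$. The coefficient of $t_iu^\nu/u_i$ is $\nu_if_\nu$, so $f_\nu=0$. This proves \eqref{e:pair}.

By uniqueness of the normal form, $\vp$ is a homomorphism and its kernel is $B^\perp$. Raising its coordinates to a large power of $p$ gives a morphism of algebraic groups $K\to\Ga^d$. The remaining claims follow.
\end{proof}

\begin{lem}\label{l:enlarge}
Let $B$ be elementary, and let $\chi'$ be a geometric character of $B$ extending $\chi$. Then $(B,\chi')$ is a Mackey pair with normalizer $B^\perp$.
\end{lem}

\begin{proof}
The group $K$ normalizes $B$, and $\chi'\pb{gbg^{-1}}=\chi\pb{[g,b]}\,\chi'\pb b$ on $K\times B$. This gives $B\subset B^\perp$, condition (M1) for $B^\perp$, and condition (M2) for $y\in K\setminus B^\perp$. If $y\notin K$, then $\chi'$ and ${}^y\chi'$ already differ on $(H\cap{}^yH)^\circ$.
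\end{proof}

\subsection{Maximal pairs}

\begin{prop}\label{p:red}
Let $V$ be an irreducible representation of $G^F$. There is an $F$-stable Mackey pair $(H,\chi)$ with $\ep_\chi V\ne0$, such that $K^\circ$ is elementary and $H$ has finite index in $(K^\circ)^\perp$. In particular, this pair is admissible.
\end{prop}

\begin{proof}
The trivial pair is a Mackey pair with normalizer $G$. So we can choose an $F$-stable Mackey pair with $\ep_\chi V\ne0$ and $\dim H$ maximal. Let $Z/H$ be the identity component of the $p$-torsion of the center of $K/H$. Then $Z$ is the largest elementary subgroup.

The group $B=(Z\cap Z^\perp)^\circ$ is elementary and $F$-stable, and $\chi\pb{[x,y]}=1$ on $B\times B$. By Lemma \ref{l:ext}, $B^F$ acts on $\ep_\chi V$ by commuting operators. Let $\lambda$ be the character of a common eigenvector. By Lemmas \ref{l:ext} and \ref{l:enlarge}, $(B,[\lambda])$ is an $F$-stable Mackey pair, and $\ep_{[\lambda]}V\neq0$. Maximality gives $B=H$.

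Suppose $Z^\perp/H$ were infinite. Its identity component is normal in the nilpotent group $K/H$. Taking commutators with $K/H$ repeatedly, we find in it a nontrivial connected central subgroup of $K/H$. Taking $p$-th powers repeatedly, we find one that is also killed by $p$. This subgroup lies in $B/H=1$, a contradiction.

So $Z^\perp/H$ is finite. Lemma \ref{l:pair} now gives $\dim K/H=\dim K/Z^\perp\le\dim Z/H$, whence $Z=K^\circ$.
\end{proof}

\section{Analysis of the Asai twist}\label{s:asai}

In this section $G$ is easy. Put $R(z)=F(z)z^{-1}=zL(z)z^{-1}$. Both $L(z)\in G^F$ and $R(z)\in G^F$ are equivalent to $F^2(z)=F(z)z^{-1}F(z)$. The Asai twist sends the conjugacy class of $L(z)$ in $G^F$ to that of $R(z)$.

\subsection{A trace identity}
The first lemma is known; see \cite[\S2.1]{Li}.

\begin{lem}\label{l:asai}
If $L(z)\in G^F$, then $L(z)$ and $R(z)$ are conjugate in $G^F$.
\end{lem}

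\begin{proof}
Put $a=L(z)$. Since $a\in Z(a)^\circ$, Lang's theorem gives $w\in Z(a)^\circ$ with $L(w)=a$. Then $z=uw$ with $u\in G^F$, and $R(z)=zaz^{-1}=uau^{-1}$.
\end{proof}

Let $(H,\chi)$ be an $F$-stable pair fixed by some $g\in G^F$, and let $\sigma$ be conjugation by $g$. Choose $x\in G$ with $L(x)=g$. Put $(H',\chi')={}^x(H,\chi)$ and $g'=xgx^{-1}=R(x)\in G^F$. Conjugation by $x$ carries $\sigma F$ on $H$ to $F$ on $H'$, so $(H',\chi')$ is $F$-stable.

\begin{lem}\label{l:identity}
For every representation $V$ of $G^F$ we have $\tr(g\ep_\chi\,|\,V)=\tr(g'\ep_{\chi'}\,|\,V)$.
\end{lem}

\begin{proof}
For $h'\in H'$ and $y\in H$,
\[
L(h'x)=x^{-1}L(h')x\cdot g,\qquad R(xy)=g'\cdot xR(y)x^{-1}.
\]
By Lang's theorem, $L$ maps the coset $H'x=xH$ onto $gH$ with fibers of size $|H'^F|$. Likewise $R$ maps it onto $g'H'$ with fibers of size $|H^F|$.

Let $\Sigma=\{z\in xH:L(z)\in G^F\}$, and let $\rho$ be the character of $V$. After multiplication by $|H^F||H'^F|$, the two traces become
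\[
\sum_{z\in\Sigma}\chi_F\big(g^{-1}L(z)\big)^{-1}\rho(L(z))
\quad\text{and}\quad
\sum_{z\in\Sigma}\chi'_F\big(g'^{-1}R(z)\big)^{-1}\rho(R(z)).
\]
We compare them term by term. Lemma \ref{l:asai} gives $\rho(L(z))=\rho(R(z))$. Writing $z=xy$, we have
\[
g^{-1}L(z)=\sigma^{-1}(y)^{-1}F(y),\qquad g'^{-1}R(z)=x\,F(y)y^{-1}x^{-1}.
\]
Lift $\sigma$ and $F$ to commuting endomorphisms of $\Ht$, and lift $y$ to a point of $\Ht$, still denoted $y$. Apply \eqref{e:trace}, once with $F$ and once with $\sigma F$:
\begin{align*}
c:=\chi_F\big(g^{-1}L(z)\big)&=F(y)^{-1}\cdot\sigma^{-1}(y)\cdot\sigma^{-1}F(y)^{-1}\cdot F^2(y),\\
c':=\chi'_F\big(g'^{-1}R(z)\big)&=y\cdot F(y)^{-1}\cdot\sigma F^2(y)\cdot\sigma F(y)^{-1}.
\end{align*}
Thus $c'=\sigma F(y)\cdot\sigma(c)\cdot\sigma F(y)^{-1}$. Since $c\in C$ is central and fixed by $\sigma$, we get $c'=c$.
\end{proof}

\subsection{Connectedness of normalizers}

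\begin{prop}\label{p:conn}
Let $(H,\chi)$ be an $F$-stable Mackey pair in an easy group. If its normalizer $K$ satisfies $K^\circ=H$, then $K=H$.
\end{prop}

\begin{proof}
Suppose not, and choose $g\in K\setminus H$ central modulo $H$. Let $S\ni g$ be a set of representatives for $K/H$. Replace $F$ by a power so that $S\subset G^F$. Then replace $F$ by $F^{|C|}$, where $C$ is the image of $\chi$. Now $\chi_F([g,s])=1$ for all $s\in S$, and $F$ acts trivially on $K/H$.

Choose an irreducible representation $V$ of $G^F$ with $\ep_\chi V\ne0$. Then $\ep_\chi V$ is a simple module over $\ep_\chi\bC[G^F]\ep_\chi=\ep_\chi\bC[K^F]$. Since $K^F=SH^F$, the element $g\ep_\chi$ is a central unit of this algebra. It acts on $\ep_\chi V$ by a nonzero scalar, so $\tr(g\ep_\chi\,|\,V)\ne0$.

By Lemma \ref{l:identity}, $\ep_{\chi'}V\ne0$. As $V$ is irreducible, $\ep_\chi u\ep_{\chi'}\ne0$ for some $u\in G^F$. Lemma \ref{l:mackey} gives $ux\in K$. Hence $g=L(x)=L(ux)\in L(K)\subset H$, a contradiction.
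\end{proof}

\section{The proofs of the main results}

\subsection{Proof of Theorem \ref{t:one}}\label{ss:one}
Let $G$ be easy and let $V$ be irreducible. Take $(H,\chi)$ as in Proposition \ref{p:red}. Let $\vp:K\to k^d$ be given by Lemma \ref{l:pair} for the elementary subgroup $K^\circ$, so $d=\dim K/H$. Its kernel $D$ contains $H$ with finite index.

The group $G\times G$ is easy. In it, $(H\times H,\chi\boxtimes\chi^{-1})$ is a Mackey pair with normalizer $K\times K$. The subgroup
\[
B=\{(a,b)\in K^\circ\times K^\circ:\ ab^{-1}\in H\}
\]
is elementary for this pair. The class $\hat\chi=\chi\pb{ab^{-1}}$ extends $\chi\boxtimes\chi^{-1}$. It is an $F$-stable geometric character of $B$, by (M1) and the identity $aa'(bb')^{-1}={}^a(a'b'^{-1})\cdot ab^{-1}$. By Lemma \ref{l:enlarge} and \eqref{e:pair}, $(B,\hat\chi)$ is a Mackey pair with normalizer
\[
\{(g_1,g_2)\in K\times K:\ \vp(g_1)=\vp(g_2)\}=\{(g_1,g_2)\in K\times K:\ g_1g_2^{-1}\in D\}.
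\]
This group has the same dimension as $B$, so it equals $B$ by Proposition \ref{p:conn}. Therefore $K$ is connected and $D=H$.

By Lemma \ref{l:mackey}, the representation $I=\Ind_{B^F}^{G^F\times G^F}\hat\chi_F$ has only scalar endomorphisms, so it is irreducible. The group $G^F\times G^F$ also acts irreducibly on $\operatorname{End}(V)$, by $(a,b):w\mapsto awb^{-1}$. The nonzero operator $\ep_\chi$ on $V$ satisfies $a\ep_\chi b^{-1}=\chi_F(ab^{-1})\ep_\chi$ for $(a,b)\in B^F$. Hence $\operatorname{End}(V)\cong I$. Since $\dim B=2\dim H+d$, we obtain
\begin{equation}\label{e:dim}
\dim V=q^{\dim G-\dim H-d/2}.
\end{equation}

Finally, $\vp$ induces an injective additive map from $K/H\cong k^d$ to $k^d$. Putting $g=b=s(t)$ in \eqref{e:pair}, where $s$ is a section, gives $\psi\pb{\sum_j\vp_j(t)t_j}=1$. By Proposition \ref{p:parity}, $d$ is even. \qed

\subsection{Proof of Theorem \ref{t:two}}\label{ss:key}
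From now on $G$ need not be easy. We deduce the theorem from the following result.

\begin{prop}\label{p:key}
Let $(H,\chi)$ be an $F$-stable admissible pair, and let $\cC$ be the set of its $F$-stable conjugates.
\begin{itemize}
\item[(a)] Some weak idempotent $e$ has $f_e=\sum_{(H',\chi')\in\cC}\ep_{\chi'}$.
\item[(b)] For every weak idempotent $e$ we have $f_e\ep_\chi=c\,\ep_\chi$, where $c$ is the Euler characteristic of $H_c^*(H,e\otimes\cL_\chi)$. Cohomology is taken over $k$.
\end{itemize}
\end{prop}

The idempotent in (a) has trace $\sum\dim\ep_{\chi'}V$ on $V$. So it acts nontrivially exactly on the members of $\Pi(\cC)$, and this nonempty set is a union of $\bL$-packets. By equivariance of $e$, the number $c$ in (b) is the same for all pairs in $\cC$. Thus each $f_e$ acts by one scalar on all of $\Pi(\cC)$, and $\Pi(\cC)$ is a single packet. By Proposition \ref{p:red}, every irreducible representation lies in some $\Pi(\cC)$. \qed

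\subsection{Proof of Proposition \ref{p:key}(a)}
We use the complex constructed in \cite{Bo}, and check directly that it is idempotent. The points $y$ of $Y=G/K$ index the conjugates $(H_y,\chi_y)$ of our pair, and $Y^F$ indexes $\cC$.

By (M1) and uniqueness of lifts, conjugation lifts to an action of $K$ on $\Ht$ fixing $C$. So $(G\times\Ht)/K$ is a central extension of the group scheme $\cH=(G\times H)/K$ over $Y$. It is $G$-equivariant and defined over $\Fq$. It yields an equivariant local system $\cL$ on $\cH$, multiplicative over $Y$, whose restriction to the fiber $H_y$ is $\cL_{\chi_y}^{-1}$. Let $\pi:\cH\to G$ be the map that embeds each fiber in $G$, and let $m=\dim H$. Then
\[
e=R\pi_!\cL[2m](m)
\]
has the required trace function.

The complex $e*e$ is the direct image with compact supports of $(\cL\boxtimes\cL)[4m](2m)$ from $\cH\times\cH$ to $G$. Factor this map through $Y\times Y\times G$. Consider the fiber over $(y,y',g)$ with $y\ne y'$. Its reduced components are copies of $J=(H_y\cap H_{y'})^\circ$, and on each of them the local system has class $\chi_y^{-1}\chi_{y'}$. By (M2), this is a nontrivial geometric character of $J$.

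The compactly supported cohomology of such a character is a nontrivial isotypic part of $H_c^*(\widetilde J)$ under the covering group. It vanishes, because that group acts by translations of the connected group $\widetilde J$, hence trivially on cohomology \cite[Corollary 6.5]{DL}. By proper base change, we may therefore restrict to $\cH\times_Y\cH$.

The multiplication $\cH\times_Y\cH\to\cH$ is smooth with fibers $\mathbb A^m$, and it pulls $\cL$ back to $\cL\boxtimes\cL$. So the direct image of $\cL\boxtimes\cL$ is $\cL[-2m](-m)$. All these isomorphisms are equivariant, and hence $e*e\cong e$. \qed

\subsection{Proof of Proposition \ref{p:key}(b)}\label{ss:keyb}
We use a subscript $n$ for groups of $F^n$-fixed points, and for the trace functions and idempotents attached to $F^n$. By the Grothendieck trace formula \cite{SGA},
\[
c(n):=\sum_{h\in H_n}f_{e,n}(h)\chi_n(h)=\sum_im_i\alpha_i^n ,
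\]
with distinct $\alpha_i\ne0$ and nonzero integers $m_i$ whose sum is $c$.

On the other hand, $c(n)$ is $|H_n|$ times the coefficient of $1$ in $f_{e,n}\ep_n$. This element is a central idempotent of $\ep_n\bC[G_n]\ep_n=\ep_n\bC[K_n]$. Let $\mathcal W_n$ be the set of irreducible representations of $K_n$ on which $H_n$ acts by $\chi_n$. Then
\[
c(n)=\sum_W\frac{(\dim W)^2}{[K_n:H_n]},
\]
where $W$ runs over the members of $\mathcal W_n$ on which $f_{e,n}\ep_n$ is the identity. The sum over all of $\mathcal W_n$ is $1$. So $c(n)\in[0,1]$, and if $c(n)$ is $0$ or $1$, then $f_{e,n}\ep_n=c(n)\ep_n$.

Consider the form $\chi_n([a,b])$ on the abelian group $K_n^\circ/H_n$. If $z$ is in its radical, the geometric character $\chi\pb{[z,\cdot\,]}$ of $K^\circ$ has trivial trace function. Lemma \ref{l:lang} then gives $z\in N$. The irreducible constituents of $W$ restricted to $K^\circ_n$ have squared dimension equal to the index of this radical. So each summand of $c(n)$ is a power of $p$ that is at least $([K:K^\circ][N:H])^{-1}$. Hence $c(n)$ takes finitely many values, all rational.

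A linear recurrence sequence with finitely many values is eventually periodic, so the $\alpha_i$ are roots of unity. Then $c(n)$ is an algebraic integer, and therefore equals $0$ or $1$. Its mean over a period is the coefficient $m_i$ of the eigenvalue $1$, or zero, and so is an integer. Thus $c(n)$ is constant. Taking $n$ to be a common multiple of the orders of the $\alpha_i$ gives $c(1)=c(n)=c$. \qed

\appendix

\section{Parity of the dimension}

The next statement is the vector group case of \cite[Appendix A]{Bo}, where it is proved by constructing isotropic subgroups; see also \cite{Da}. Our proof is linear algebra.

\begin{prop}\label{p:parity}
Let $\vp:k^d\to k^d$ be an injective additive map with coordinates in $\cO(\mathbb A^d)$. If $\psi\pb{\sum_j\vp_j(t)t_j}=1$, then $d$ is even.
\end{prop}

\begin{proof}
The space $M$ of additive functions in $\cO(\mathbb A^d)$ has basis $t_i^{p^a}$, where $1\le i\le d$ and $a\in\mathbb Z$. Call $a$ the \emph{level} of this basis vector. For $I\subset\mathbb Z$, let $M_I$ be the span of the basis vectors with level in $I$.

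Raising the coordinates of $\vp$ to a large power of $p$ gives an injective endomorphism of $\Ga^d$, which is a purely inseparable isogeny. Hence $\Phi(f)=f\circ\vp$ is a linear automorphism of $M$. It commutes with $f\mapsto f^p$, which raises levels by one. So there is $w\ge1$ such that $\Phi$ and $\Phi^{-1}$ change levels by at most $w$.

Write $\vp_j=\sum_{i,m}c_{ij}(m)t_i^{p^m}$, and put $\sum_j\vp_jt_j$ in normal form. The term in $t_i^{p^m}t_j$ can combine only with the term in $t_j^{p^{-m}}t_i$. The hypothesis therefore gives
\[
c_{ij}(m)=-c_{ji}(-m)^{p^m},\qquad c_{ii}(0)=0 .
\]
The coefficient of $t_i^{p^a}$ in $\Phi(t_j^{p^b})$ is $c_{ij}(a-b)^{p^b}$. So the matrix of $\Phi$ is alternating, also when $p=2$.

Let $E_I=\{v\in M_I:\Phi v\in M_{\mathbb Z\setminus I}\}$. The space $E_{[1,n]}$ is the kernel of an alternating matrix of size $dn$, so
\begin{equation}\label{e:par}
\dim E_{[1,n]}\equiv dn\pmod2 .
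\end{equation}
We claim that for $n\ge2w$,
\[
E_{[1,n]}=E_{[1,\infty)}\oplus E_{(-\infty,n]} .
\]
The bound on $\Phi^{-1}$ gives $E_{[1,\infty)}\subset M_{[1,w]}$ and $E_{(-\infty,n]}\subset M_{[n-w+1,n]}$. So the sum is direct and lies in $E_{[1,n]}$.

Conversely, let $v\in E_{[1,n]}$. Write $\Phi v=u_-+u_+$, with $u_-$ in levels $\le0$ and $u_+$ in levels $>n$. Then $\Phi^{-1}u_-$ has levels $\le w$, and $\Phi^{-1}u_+$ has levels $>n-w$. These ranges are disjoint and the two vectors add up to $v$, so both lie in $M_{[1,n]}$. They therefore belong to $E_{[1,\infty)}$ and $E_{(-\infty,n]}$ respectively, which proves the claim.

The map $f\mapsto f^p$ is a semilinear bijection from $E_{(-\infty,n]}$ to $E_{(-\infty,n+1]}$. So $\dim E_{[1,n]}$ is constant for $n\ge2w$. By \eqref{e:par}, $d$ is even.
\end{proof}

\section{Proof of Theorem \ref{t:mono}}

This deduction is Drinfeld's \cite[Appendix B]{Bo}, shortened by the use of \eqref{e:dim}. Keep the notation of \S\ref{ss:one}, and identify $K/H$ with $\Ga^d$ over $\Fq$. The alternating form $\chi_F([a,b])$ on the $\mathbb F_p$-space $K^F/H^F=\Fq^d$ has an isotropic subspace $\Lambda$ of order $q^{d/2}$.

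Every $\mathbb F_p$-linear endomorphism of $\Fq$ is given by an additive polynomial over $\Fq$. Hence some $\Fq$-homomorphism $\Ga^{d/2}\to K/H$ maps $\Fq^{d/2}$ onto $\Lambda$. Let $P/H$ be its image. It is connected, has dimension at most $d/2$, and contains $\Lambda$. So $\dim P/H=d/2$ and $P^F/H^F=\Lambda$.

Since $\Lambda$ is isotropic, $P^F$ acts on $\ep_\chi V$ by commuting operators. If $\lambda$ is the character of a common eigenvector, then $V$ embeds in $\Ind_{P^F}^{G^F}\lambda$. By \eqref{e:dim}, the two have the same dimension. \qed

\begin{thebibliography}{HHG}
\bibitem[Bo]{Bo} M.~Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. 16 (2010), 857--933; arXiv:0712.2614.
\bibitem[Bo2]{Bo2} M.~Boyarchenko, \emph{Character sheaves and characters of unipotent groups over finite fields}, Amer. J. Math. 135 (2013), 663--719.
\bibitem[Da]{Da} S.~Datta, \emph{Metric groups attached to skew-symmetric biextensions}, arXiv:0809.5082.
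\bibitem[De1]{De1} T.~Deshpande, \emph{Heisenberg idempotents on unipotent groups}, arXiv:0907.3344.
\bibitem[De2]{De2} T.~Deshpande, \emph{Shintani descent for algebraic groups and almost characters of unipotent groups}, Compositio Math. 152 (2016), 1697--1724.
\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
\bibitem[HHG]{HHG} T.~Hsieh, G.~Hal\'asz and T.~Grover, \emph{All Majorana models with translation symmetry are supersymmetric}, arXiv:1604.08591.
\bibitem[Hi]{Hi} G.~Higman, \emph{Enumerating $p$-groups. I}, Proc. London Math. Soc. 10 (1960), 24--30.
\bibitem[Is]{Is} I.~M.~Isaacs, \emph{Characters of groups associated with finite algebras}, J. Algebra 177 (1995), 708--730.
\bibitem[Ka]{Ka} M.~Kamgarpour, \emph{Stacky abelianization of an algebraic group}, arXiv:0711.3023.
\bibitem[Ki]{Ki} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics 321 (2006), 2--111.
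\bibitem[Li]{Li} S.~Lipman, \emph{Unipotent groups with trivial $\bL$-packets are easy}, arXiv:2512.13556.
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Character sheaves and generalizations}, in: The Unity of Mathematics, Birkh\"auser, 2006, 443--455.
\bibitem[Mi]{Mi} J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.
\bibitem[SGA]{SGA} P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.
\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.
\end{thebibliography}

\end{document}
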